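\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\D}{\Delta}
\newcommand{\epsi}{\varepsilon}
\newcommand{\map}{\dashrightarrow}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Proj}{Proj}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Druel's theorem on the divisorial Zariski decomposition]{A direct proof of Druel's theorem on the divisorial Zariski decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We work over the complex numbers, with irreducible projective varieties. By the work of Nakayama \cite{Nak04} and Boucksom \cite{Bou04}, the Zariski decomposition on surfaces has a substitute in every dimension. A pseudo-effective $\bR$-divisor splits as
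$$D=P(D)+N(D),$$
where $P(D)$ is nef in codimension one and $N(D)$ is effective and rigid. Druel \cite{Dru11} proved the following theorem on the negative part. Here a \emph{birational contraction} is a birational map to a normal projective variety whose inverse contracts no divisor.

\begin{theo}\label{theo:1}
Let $X$ be a smooth variety with $c_1(X)=0$.
\begin{enumerate}
\item For every effective $\bR$-divisor $D$, there is a birational contraction $X\map X'$ whose exceptional prime divisors are exactly the components of $N(D)$.
\item For every big $\bQ$-divisor $D$, the coefficients of $N(D)$ are rational.
\end{enumerate}
\end{theo}

It is a special case of his theorem on pairs.

\begin{theo}\label{theo:2}
Let $(X,\D)$ be a klt pair, with $X$ normal and $\D$ an $\bR$-divisor.
\begin{enumerate}
\item If $K_X+\D$ is pseudo-effective, there is a birational contraction $X\map X'$ whose exceptional prime divisors are exactly the components of $N(K_X+\D)$.
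\item If $K_X+\D$ is a big $\bQ$-divisor, the coefficients of $N(K_X+\D)$ are rational.
\end{enumerate}
\end{theo}

Theorems 1.1 and 1.2 of \cite{Dru11} ask only for a birational map that contracts these components. We have stated the sharper form that Druel's proof also gives. His results on symplectic varieties are not treated here.

Druel runs a minimal model program with scaling. From \cite{BCHM10,HM10} he takes the existence of flips, the finiteness of models, $\bQ$-factorialization and finite generation. One can shorten the deduction by passing at once to a minimal or ample model of a small ample perturbation of $K_X+\D$ (compare \cite{BBP09}). The whole difficulty then sits in the quoted theorem, at the least in the following one.

\begin{theo}[\cite{BCHM10}]\label{theo:3}
Let $(X,\D)$ be a klt pair and $D$ a $\bQ$-Cartier $\bQ$-divisor such that $D-(K_X+\D)$ is ample. Then $R(X,D)=\bigoplus_{m\ge0}H^0(X,\lfloor mD\rfloor)$ is finitely generated.
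\end{theo}

The simplest complete proof of Theorem \ref{theo:3} that we know is in the 53-page paper of Cascini and Lazi\'c \cite{CL12a}, which builds on \cite{Laz09}. In this note we prove all three theorems in a few pages. The only deep results used are resolution of singularities and Kawamata--Viehweg vanishing. We quote no theorem on minimal models, finite generation, non-vanishing or extension of sections.

The induction on the dimension follows the plan of \cite{CL12a}. The extension lemmas of Section \ref{sec:ext} and the last step, in \S\ref{ssec:end}, are known arguments. The saving comes from the two steps in between, which replace Sections 4 and 5 of \cite{CL12a}.

The first is the finite generation of restricted algebras (Proposition \ref{prop:res}). We show that sections extend in all degrees within a \emph{fixed} distance of a certain convex cone. This bounds the primitive normals to the cone, so the cone is polyhedral. No study of restricted asymptotic fixed parts is needed.

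The second is the polyhedrality of the effective cone (Proposition \ref{prop:eff}). Using a single divisor that is singular at a very general point, we read its generators off those of finitely many restricted algebras. This avoids a separate non-vanishing theorem for $\bR$-divisors, the analysis of accumulating extreme points, and Nakayama's theorem on the growth of sections.

\section{Asymptotic multiplicities, cones and graded algebras}

This section collects the standard facts that we use, and proves one lemma of convex geometry.

\subsection{Some notation}\label{ssec:not}
We write $|D|_{\bQ}$ for the set of effective $\bQ$-divisors that are $\bQ$-linearly equivalent to $D$. Minima of divisors are taken coefficient by coefficient. A \emph{boundary} on a smooth variety is a $\bQ$-divisor with simple normal crossing (snc) support and coefficients in $[0,1)$. The Kawamata--Viehweg theorem says that $H^i(X,L)=0$ for $i>0$ if $X$ is smooth, $L$ is an integral divisor, and $L-K_X-B$ is nef and big for some boundary $B$.

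Log resolutions $\pi:Y\to X$ are always chosen to carry an effective exceptional divisor $F$ with $-F$ relatively ample. Thus $\pi^*A-\eta F$ is ample when $A$ is ample and $0<\eta\ll1$.

Let $\Theta$ be a $\bQ$-divisor, not necessarily effective, on a smooth variety $S$. For a divisorial valuation $v$, given by a prime divisor on a resolution $\rho:T\to S$, let $b(v,\Theta)$ be the coefficient of that divisor in $\rho^*(K_S+\Theta)-K_T$. We call $\Theta$ \emph{sub-klt} if $b(v,\Theta)<1$ for all $v$. This holds if $\Theta$ has snc support and coefficients $<1$. It persists when $\Theta$ is decreased, and when a small multiple of a fixed divisor is added. If $\Theta$ is a boundary, only finitely many $v$ have $b(v,\Theta)>0$ \cite[Proposition 2.36]{KM98}.

\subsection{The divisorial Zariski decomposition}
Let $\Gamma$ be a prime divisor on a normal variety $X$, and let $D$ be $\bR$-Cartier. If $D$ is big, $\nu_\Gamma(D)$ is the infimum of $\mult_\Gamma G$ over effective $G\sim_{\bR}D$. When $D$ is a $\bQ$-divisor, it suffices to take $G\in|D|_{\bQ}$. If $D$ is pseudo-effective, $\nu_\Gamma(D)=\lim_{\epsi\to0^+}\nu_\Gamma(D+\epsi A)$ with $A$ ample. The sum $N(D)=\sum\nu_\Gamma(D)\Gamma$ is finite, and $P(D)=D-N(D)$.

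The function $\nu_\Gamma$ can be computed on a resolution and depends only on the numerical class. It is homogeneous and lower semicontinuous, and it does not increase when an ample divisor is added. Every effective $G\equiv D$ satisfies $G\ge N(D)$. If $X$ is smooth, the class of $P(D)$ is a limit of positive multiples of classes of linear systems without fixed components. For all this see \cite[\S III.1]{Nak04}.

\subsection{Some properties of cones and graded algebras}
A \emph{polyhedral cone} will always be rational and contain no line. Its lattice points form a finitely generated monoid (Gordan's lemma). Let $R=\bigoplus_{u\in\bZ^r}R_u$ be a graded $\mathbf C$-algebra which is a domain. We use the next two facts freely.
\begin{enumerate}
\item If $R$ is finitely generated, so is $\bigoplus_{w\in C\cap\bZ^s}R_{f(w)}$, for any polyhedral cone $C\subset\bR^s$ and linear map $f:\bZ^s\to\bZ^r$. To see this, apply Gordan's lemma to the pairs formed by $w$ and the exponent of a monomial of degree $f(w)$ in homogeneous generators.
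\item If $\Lambda\subset\bZ^r$ has finite index $d$, then $R$ is finitely generated if and only if $R_\Lambda=\bigoplus_{u\in\Lambda}R_u$ is. Indeed, for $0\ne s\in R_u$, multiplication by $s^{d-1}$ identifies $R_{u+\Lambda}$ with an ideal of $R_\Lambda$. The converse again follows from Gordan's lemma.
\end{enumerate}

The following lemma is a variant, relative to an ambient cone, of a criterion in \cite[\S3]{CL12b}. A related criterion is \cite[Theorem 3.1]{Amb05}. The use of Diophantine approximation in this subject goes back to Shokurov.

\begin{lemm}\label{lemm:convex}
Let $\Pi\subset\bR^r$ be a polyhedral cone, $\Lambda\subset\bQ^r$ a lattice of rank $r$, and $C\subset\Pi$ a closed convex cone in which rational points are dense. Suppose that, for some $\epsi>0$, every point of $\Pi\cap\Lambda$ at distance $<\epsi$ from $C$ lies in $C$. Then $C$ is a polyhedral cone.
\end{lemm}

\begin{proof}
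The span of $C$ is rational, so we may assume that it is $\bR^r$. Then $C$ is the intersection of its tangent half-spaces, that is, of those half-spaces which are the only supporting one at some boundary point \cite[Theorem 18.8]{Roc70}. Let $\{f\ge0\}$ be tangent at $x$, with $\|f\|=1$. If $x\in\partial\Pi$, then $f$ defines a facet of $\Pi$. Assume now that $x$ is interior to $\Pi$.

Suppose that $-\epsi<f(z)<0$ for some $z\in\Lambda$. Choose $y$ with $f(y)>0$ and $\|y-z\|<\epsi$. The convex cone $C+\bR x$ has closure $\{f\ge0\}$, so it contains $y$. Hence $y+tx\in C$ for all large $t$. By Dirichlet's theorem there are $w\in\Lambda$ and $t$ with $t$ arbitrarily large and $\|w-tx\|$ arbitrarily small. Then $z+w$ lies in $\Pi\cap\Lambda$, at distance $<\epsi$ from $y+tx$, and yet $f(z+w)<0$. This contradicts the hypothesis.

So $f(\Lambda)=\gamma\bZ$ with $\gamma\ge\epsi$, and $f/\gamma$ is one of the finitely many vectors of norm $\le1/\epsi$ in the dual lattice.
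\end{proof}

\section{Extension of sections}\label{sec:ext}

Throughout this section $X$ is smooth and $S\subset X$ is a smooth prime divisor. The two lemmas are a form of Siu's method \cite{Siu98}, as adapted to pairs by Hacon and M$^{\rm c}$Kernan \cite{HM10} and by Takayama \cite{Tak06}. As in \cite[\S3]{CL12a}, no multiplier ideals are needed.

\begin{lemm}\label{lemm:step}
Let $L$ be an integral divisor and $\D$ an effective $\bQ$-divisor not containing $S$, with $L-K_X-S-\D$ ample. Let $s\in H^0(S,L|_S)$ be a non-zero section with divisor $\Sigma$. If $\D|_S-\Sigma$ is sub-klt, then $s$ extends to $X$.
\end{lemm}

\begin{proof}
Let $\pi:Y\to X$ be a log resolution of $S+\D$, and $S'$ the strict transform of $S$. Write $K_Y+S'+\D'=\pi^*(K_X+S+\D)$ and $M=\pi^*L-\lfloor\D'\rfloor$. By adjunction, the coefficients of $\D'|_{S'}-\pi^*\Sigma$ are $<1$. So $\pi^*\Sigma\ge\lfloor\D'\rfloor|_{S'}$, and $s$ defines a section of $M|_{S'}$. Since
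$$M-S'-K_Y-\{\D'\}=\pi^*(L-K_X-S-\D)$$
is nef and big, $H^1(Y,M-S')=0$, and this section extends to $Y$. Finally, $H^0(Y,M)\subset H^0(X,L)$ because $\pi_*M\le L$.
\end{proof}

\begin{lemm}\label{lemm:tower}
Let $B$ be a boundary not containing $S$, with $S+B$ snc. Let $G$ be an effective $\bQ$-divisor not containing $S$, with $G-K_X-S-B$ nef. Let $Z\sim_{\bQ}G|_S$ be an effective $\bQ$-divisor such that
$$v(Z)\ge\min\{b(v,B|_S),\,v(G|_S)\}$$
for every divisorial valuation $v$ of $S$. Then there are divisors $H$ on $X$ and $W$ on $S$ such that, for infinitely many integers $k>0$, some $G_k\in|G+H/k|_{\bQ}$ not containing $S$ has $G_k|_S=Z+W/k$.
\end{lemm}

\begin{proof}
Suppose first that $S+B+G$ has snc support and that $B$ and $G$ have no common component. Choose $m$ such that $mB$, $mG$ and $mZ$ are integral and $mZ\sim mG|_S$. Write $mB=B_1+\dots+B_m$ with each $B_i$ reduced, possibly zero. For $0\le r<m$ put
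$$M_r=H+\sum_{i=1}^{r}(K_X+S+B_i),$$
where $H$ is so ample that all $M_r$ and $M_r+B_{r+1}$ are very ample. Let $W_r$ be the restriction to $S$ of a general member of $|M_r|$. We claim that, for all $q\ge0$ and $0\le r<m$, the divisor $qmZ+W_r$ is the restriction of a member of $|qmG+M_r|$. The case $r=0$ gives the lemma, with $k=qm$.

The claim is clear for $(q,r)=(0,0)$. Suppose that $\Gamma\in|qmG+M_r|$ restricts to $qmZ+W_r$. Let $(q',r')$ be the next pair in lexicographic order, and put
$$L=q'mG+M_{r'},\qquad\Sigma=q'mZ+W_{r'},\qquad\D=(1-\eta)(\Gamma+B_{r+1})+\eta qmG,$$
with $\eta>0$ small and rational. The divisor $L-K_X-S-B_{r+1}-\Gamma$ is linearly equivalent to $0$ or to $m(G-K_X-S-B)$, so it is nef. Adding $\eta(M_r+B_{r+1})$, we see that $L-K_X-S-\D$ is ample. Moreover
$$\D|_S-\Sigma\le(1-\eta)(W_r+B_{r+1}|_S)+\eta qmG|_S,$$
and the right-hand side is a boundary. Lemma \ref{lemm:step} gives the claim for $(q',r')$.

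In general, let $\pi:Y\to X$ be a log resolution of $S+B+G$. Write $K_Y+S'+B_Y=\pi^*(K_X+S+B)$, with $S'$ the strict transform of $S$. The coefficients of $B_Y$ are $<1$. Put $\Xi=\min(B_Y,\pi^*G)$. The hypothesis on $Z$ gives $\pi^*Z\ge\Xi|_{S'}$. So the first case applies on $Y$ to
$$B_Y-\Xi,\qquad\pi^*G-\Xi,\qquad\pi^*Z-\Xi|_{S'},$$
and yields $H'$, $W'$ and $G'_k$. Put $H=\pi_*H'$ and $E=\pi^*H-H'$. The divisor $G'_k+\Xi+E/k$ is $\bQ$-linearly equivalent to $\pi^*(G+H/k)$, so it is the pull-back of its direct image $G_k$. This image is effective, since $\pi_*\Xi\ge0$ and $\pi_*E=0$, and it does not contain $S$. Restricting to $S'$ and pushing forward to $S$ gives $G_k|_S=Z+W/k$, where $W=\pi_*(W'+E|_{S'})$.
\end{proof}

\section{Finite generation}

We now prove a multigraded form of Theorem \ref{theo:3}. The theorems of the introduction are deduced in \S\ref{ssec:app}. Until then $X$ is smooth of dimension $n$.

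\subsection{Adjoint families}
A \emph{family} $(C,D)$ on $X$ consists of a polyhedral cone $C\subset\bR^r$ and a linear map $D$, defined over $\bQ$, from $\bR^r$ to the space of $\bR$-divisors. Choose a lattice $\Lambda\subset\bQ^r$ of rank $r$ on which $D$ is integral, and put
$$R(C,D)=\bigoplus_{u\in C\cap\Lambda}H^0(X,D(u)).$$
For a smooth prime divisor $S$, let $R_S(C,D)$ be the image of this algebra in $\bigoplus_uH^0(S,D(u)|_S)$. Both are domains, so their finite generation does not depend on $\Lambda$.

\begin{defi}
An $\bR$-divisor $L$ is \emph{adjoint} if $L-c(K_X+B)$ is ample for some $c>0$ and some boundary $B$. It is \emph{$S$-adjoint} if $L-c(K_X+S+B)$ is ample for some $c>0$ and some boundary $B$ not containing $S$, with $S+B$ snc. A family is adjoint, or $S$-adjoint, if $D(u)$ is so for every $u\in C\setminus\{0\}$.
\end{defi}

Ampleness is an open condition, so we get the same notions if we allow $B$ to have real coefficients in $[0,1]$. For the same reason, every $u_0\in C\setminus\{0\}$ has a neighbourhood in $C$ which is a polyhedral cone, and on which one boundary $B$ and one rational linear form $\ell$ satisfy
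\begin{equation}\label{eq:local}
\ell(u)>0\quad\text{and}\quad A(u):=D(u)/\ell(u)-(K_X+B)\ \text{ is ample}\qquad(u\ne0).
\end{equation}
In the $S$-adjoint case, read $K_X+S+B$ for $K_X+B$. By compactness, finitely many such neighbourhoods cover $C$, however small we take them. It is therefore enough to prove each of the next three statements on such a neighbourhood.

\begin{theo}\label{theo:fg}
If $(C,D)$ is adjoint, then $R(C,D)$ is finitely generated.
\end{theo}

For $n=0$ this is Gordan's lemma. From now on we assume that $n\ge1$ and that the theorem holds in dimension $n-1$.

\subsection{Restricted algebras}

\begin{prop}\label{prop:res}
If $(C,D)$ is $S$-adjoint, then $R_S(C,D)$ is finitely generated.
\end{prop}

\begin{proof}
We may assume that \eqref{eq:local} holds on $C$. Let $v_1,\dots,v_h$ be the divisorial valuations of $S$ with $b_j:=b(v_j,B|_S)>0$. We may assume that $\Lambda=\bZ^r$, and that $D$, $\ell$ and all $b_j\ell$ are integral on it. For a lattice point of
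$$\widetilde C=\{(u,a)\in C\times\bR^h:\ 0\le a_j\le\ell(u)b_j\text{ for all }j\},$$
put
$$V(u,a)=\{s\in H^0(S,D(u)|_S):\ v_j(s)\ge a_j\text{ for all }j\}.$$

\emph{Step 1. The algebra $\bigoplus V(u,a)$ is finitely generated.} Take a log resolution $\rho:T\to S$ of $B|_S$ on which each $v_j$ is a divisor $T_j$. Then $K_T+\sum b_jT_j=\rho^*(K_S+B|_S)+E$, where $E$ is effective, exceptional and contains no $T_j$. So $V(u,a)$ is the space of sections of
$$\rho^*(D(u)|_S)+\ell(u)E-\sum a_jT_j\equiv\ell(u)\Bigl(K_T+\sum\bigl(b_j-\tfrac{a_j}{\ell(u)}\bigr)T_j+\rho^*(A(u)|_S)\Bigr).$$
Moving a small multiple of the divisor $F$ of \S\ref{ssec:not} into the boundary shows that this family on $T$ is adjoint. The induction hypothesis applies.

\smallskip
Now fix $J\subset\{1,\dots,h\}$. Let $C_J$ be the face of $\widetilde C$ on which $a_j=\ell(u)b_j$ for all $j\notin J$. Let $M_J$ be the monoid of lattice points $(u,a)\in C_J$ such that some non-zero $s\in V(u,a)$ has $v_j(s)=a_j$ for all $j\in J$. Let $M'_J$ be the submonoid where some such $s$ extends to $X$, and let $C'_J$ be the closed convex cone spanned by $M'_J$.

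\smallskip
\emph{Step 2. There is $\epsi>0$ such that, if a lattice point $(u,a)\in C_J$ is at distance $<\epsi$ from $C'_J$, then every $s\in V(u,a)$ extends to $X$.} Choose an effective ample $\bQ$-divisor $Q$ whose support contains $\Supp B$ but not $S$. Scale it down so that $(B+Q)|_S$ is sub-klt and $A(u)-Q$ is ample for all $u\in C\setminus\{0\}$. The centre of $v_j$ lies in $\Supp B$, so $v_j(Q|_S)>0$. Choose $\epsi$ such that
$$\epsi\le v_j(Q|_S)\ \text{ for all }j,\qquad Q+D(w)\ \text{ is ample for }\|w\|<\epsi.$$

Let $(u,a)$ and $s$ be as in the statement. We may assume $u\ne0$ and $s\ne0$. Let $\Sigma$ be the divisor of $s$, and put $m=\ell(u)\ge1$. Some positive rational multiple $(u',a')$ of a point of $M'_J$ is at distance $<\epsi$ from $(u,a)$. Thus there is $G'\in|D(u')|_{\bQ}$ not containing $S$, with $v_j(G'|_S)=a'_j$ for $j\in J$. Take $Q'\in|Q+D(u-u')|_{\bQ}$ containing neither $S$ nor the centre of any $v_j$, and put
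$$G=\tfrac1m(G'+Q')\sim_{\bQ}K_X+S+B+A(u)+\tfrac1mQ,\qquad Z=\tfrac1m(\Sigma+Q|_S)\sim_{\bQ}G|_S.$$
For $j\notin J$ we have $v_j(Z)\ge a_j/m=b_j$. For $j\in J$ we have
$$v_j(Z)\ge(a_j+\epsi)/m\ge a'_j/m=v_j(G|_S).$$
All other valuations have $b(v,B|_S)\le0$. So Lemma \ref{lemm:tower} applies and gives $H$, $W$ and $G_k$. For $\D=B+(m-1)G_k$ we find
\begin{align*}
D(u)-K_X-S-\D&\sim_{\bQ}A(u)-\tfrac{m-1}{m}Q-\tfrac{m-1}{k}H,\\
\D|_S-\Sigma&\le(B+Q)|_S+\tfrac{m-1}{k}W.
\end{align*}
For large $k$, the first divisor is ample and the second is sub-klt. By Lemma \ref{lemm:step}, $s$ extends.

\smallskip
\emph{Step 3. The cone $C'_J$ is polyhedral.} By Step 1, the algebra $\bigoplus_{(u,a)\in C_J}V(u,a)$ has a finite set of non-zero homogeneous generators. Their degrees generate the monoid where $V(u,a)\ne0$. For each $j\in J$, consider the monoid of degrees containing a section with $v_j(s)=a_j$. It is generated by the degrees of those generators that satisfy this equality. A general element of $V(u,a)$ minimizes all the $v_j$ at once, so $M_J$ is the intersection of these finitely many finitely generated monoids. Let $\Pi$ be the intersection of the cones they span. By Gordan's lemma there is an integer $d>0$ with
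$$\Pi\cap d\,\bZ^{r+h}\subset M_J\subset\Pi.$$
By Step 2, a point of $M_J$ at distance $<\epsi$ from $C'_J$ lies in $M'_J\subset C'_J$. So Lemma \ref{lemm:convex} applies.

\smallskip
By Steps 1 and 3, each algebra $\bigoplus_{(u,a)\in C'_J}V(u,a)$ is finitely generated. By Step 2, forgetting $a$ maps it into $R_S(C,D)$. Conversely, let $s\ne0$ be an element of $R_S(C,D)$ of degree $u$. Put $a_j=\min\{v_j(s),\ell(u)b_j\}$ and $J=\{j:v_j(s)=a_j\}$. Then $s\in V(u,a)$ and $(u,a)\in M'_J$. So the images of these finitely many algebras span $R_S(C,D)$.
\end{proof}

\subsection{The effective cone}
Call a rational vector $u\in C$ \emph{effective} if $|D(u)|_{\bQ}\ne\emptyset$. The division into two cases below comes from Shokurov's proof of his non-vanishing theorem \cite{Sho85}, as do the uses of the Euler characteristic and of a very singular divisor. These ideas were adapted to pseudo-effective divisors in \cite[\S6]{BCHM10}, \cite{Pau08} and \cite[\S5]{CL12a}.

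\begin{prop}\label{prop:eff}
If $(C,D)$ is adjoint, the convex cone spanned by the effective vectors is spanned by finitely many of them.
\end{prop}

\begin{proof}
We use induction on $\dim C$, the case $C=\{0\}$ being trivial. Fix $u_0\in C\setminus\{0\}$. We are free to shrink $C$ around $u_0$, so we assume \eqref{eq:local}, and we scale $u_0$ so that $\ell(u_0)=1$. Put $D_0=D(u_0)$. If $D_0$ is not pseudo-effective, no vector near $u_0$ is effective. Otherwise write $P=P(D_0)$ and $N=N(D_0)$.

\smallskip
\emph{Case 1: $P\equiv0$.} By lower semicontinuity, we may shrink $C$ so that every member of $|D(u)|_{\bQ}$ contains $\Supp N$, for all rational $u\in C\setminus\{0\}$. The pair $(u_0,N)$ satisfies the rational linear conditions
$$u_1\in C,\qquad N_1\ge0,\qquad\Supp N_1\subset\Supp N,\qquad D(u_1)\equiv N_1,\qquad\ell(u_1)=1$$
on $(u_1,N_1)$. So they have a rational solution, which we fix.

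We claim that $D(u_1)\sim_{\bQ}N_1$. Let $T$ be an integral divisor which is a positive multiple of $D(u_1)-N_1$. Take a log resolution $\pi:Y\to X$ of $B+N_1$, write $K_Y+B_Y=\pi^*(K_X+B)$, and put $M=\lceil\pi^*N_1-B_Y\rceil\ge0$. Then $M\equiv K_Y+\{B_Y-\pi^*N_1\}+\pi^*A(u_1)$. As $T\equiv0$, vanishing and Riemann--Roch give
$$h^0(M+\pi^*T)=\chi(M+\pi^*T)=\chi(M)=h^0(M)>0.$$
Hence $T\sim T'$ for some $T'\ge-\pi_*M$. Since $\pi_*M=\lceil N_1-B\rceil$ is supported in $\Supp N$, the divisor $N+\eta T'$ is effective for small $\eta>0$. It is numerically equivalent to $D_0$, so it is $\ge N$. Thus $T'$ is effective and numerically trivial, hence zero. This proves the claim.

Let $u$ be effective and $G\in|D(u)|_{\bQ}$. Let $t\ge0$ be the largest number with $u-tu_1\in C$ and $G-tN_1\ge0$. It is rational, and $u-tu_1$ is effective by the claim. If $u-tu_1$ were in the relative interior of $C$, then $G-tN_1$ would contain $\Supp N$, and $t$ could be increased. So the effective vectors are spanned by $u_1$ and the effective vectors of the proper faces of $C$. We conclude by induction.

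\smallskip
\emph{Case 2: $P\not\equiv0$.} Put $A=A(u_0)$. Let $M$ be a positive multiple of a divisor whose linear system has no fixed component. On a resolution $\rho$ of the base locus, $\rho^*M$ is the sum of a nef divisor $M'$ and an effective exceptional divisor. Hence
$$\vol(M+A)\ge(M'+\rho^*A)^n\ge M\cdot A^{n-1}.$$
By continuity of the volume, $\vol(\lambda D_0+A)\ge\vol(\lambda P+A)\ge\lambda P\cdot A^{n-1}$ for $\lambda>0$. Here $P\cdot A^{n-1}>0$, because the class of $P$ is pseudo-effective and non-zero. So we can fix an integer $\lambda>0$ and a $\bQ$-divisor $L$ such that $\vol(L)>n^n$ and $\lambda D_0+A-L$ is ample.

For each of the countably many effective $u$, choose $G_u\in|D(u)|_{\bQ}$. Choose a point $x$ lying on no $G_u$. Counting conditions gives $\Theta\in|L|_{\bQ}$ with $\mult_x\Theta\ge n$. Let $\pi:Y\to X$ be a log resolution of $B+\Theta$ that dominates the blow-up of $x$. Let $S_1,\dots,S_p$ be the exceptional divisors and the strict transforms of the components of $B+\Theta$. Define $B_Y$ by $K_Y+B_Y=\pi^*(K_X+B)+\eta F$. For small rational $\eta>0$, the coefficients of $B_Y$ are $<1$, and the divisors
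$$A_1(u)=\frac{\pi^*D(u)}{\ell(u)}-K_Y-B_Y,\qquad A_2(u)=(\lambda+1)\frac{\pi^*D(u)}{\ell(u)}-K_Y-B_Y-\pi^*\Theta$$
are ample for $u=u_0$. Shrink $C$ so that they are ample for all $u\in C\setminus\{0\}$.

For $u\in C$ and $t\in\bR$, write $\mu=\ell(u)-\lambda t$ and $\Gamma=\mu B_Y+t\pi^*\Theta$. Both are linear in $(u,t)$. Let $C_i$ be the set of triples $(u,t,E)$, with $u\in C$ and $E\in\bigoplus\bR S_j$, such that
$$0\le t\le\mu,\qquad\pi_*E\ge0,\qquad0\le\Gamma-E\le\mu\sum S_j,\qquad\mult_{S_i}(\Gamma-E)=\mu.$$
This is a polyhedral cone, and its non-zero points have $u\ne0$ and $\mu>0$. Put $D_i(u,t,E)=\pi^*D(u)-E$. The identity
$$D_i(u,t,E)-\mu K_Y-(\Gamma-E)=(\mu-t)A_1(u)+tA_2(u)$$
shows that $(C_i,D_i)$ is $S_i$-adjoint. By Proposition \ref{prop:res}, each $R_{S_i}(C_i,D_i)$ has a finite set of non-zero homogeneous generators. The $u$-components of their degrees are effective, because $\pi_*E\ge0$. We show that every effective $u\ne0$ lies in the cone that they span.

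Let $E_u$ be the part of $\pi^*G_u$ supported on $\sum S_j$, and let $t$ increase from $0$ to $\ell(u)/(\lambda+1)$. At the start, all coefficients of $\Gamma-E_u$ are $<\mu$. At the end $t=\mu$, and since $x\notin G_u$, the coefficient of the divisor obtained by blowing up $x$ is at least $\mu(1-n)+\mu n=\mu$. Stop at the first $t$ for which some coefficient, say that of $S_i$, equals $\mu$. This $t$ is rational. Put $E=\min(E_u,\Gamma)$. As $\pi_*\Gamma\ge0$, we have $(u,t,E)\in C_i$. The divisor $\pi^*G_u-E$ is effective and does not contain $S_i$. So $R_{S_i}(C_i,D_i)$ is non-zero in a degree which is a positive multiple of $(u,t,E)$, and this degree is a sum of degrees of generators.
\end{proof}

\subsection{End of the induction}\label{ssec:end}
The remaining argument is that of \cite[\S6]{CL12a}.

\begin{proof}[Proof of Theorem \ref{theo:fg}]
Assume \eqref{eq:local}. By Proposition \ref{prop:eff}, finitely many simplicial cones spanned by effective vectors contain all the effective vectors. So we may assume that $C$ is spanned by a basis $u_1,\dots,u_r$ of $\bQ^r$, with $\ell(u_k)=1$ and $G_k:=D(u_k)\ge0$. On a log resolution $\pi:Y\to X$ of $B+\sum G_k$, write $K_Y+B_Y=\pi^*(K_X+B)+E_Y$, with $B_Y$ a boundary and $E_Y$ effective and exceptional. Replace $X$, $B$, $G_k$ by $Y$, $B_Y+\eta F$, $\pi^*G_k+E_Y$. Now $B$ and the $G_k$ are supported on an snc divisor $S_1+\dots+S_p$, and each $G_k-K_X-B$ is ample.

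Put $U=\sum S_j-B$. Let $\mathcal C$ be the polyhedral cone of divisors that can be written as
$$G=\sum t_kG_k+E,\qquad t_k\ge0,\qquad0\le E\le tU,\quad\text{where }t=\sum t_k.$$
Let $\mathcal C_i$ be the subcone of those having such an expression with $\mult_{S_i}E=t\mult_{S_i}U$. Its non-zero elements are $S_i$-adjoint, because $G-t(K_X+B+E/t)$ is ample.

Given $G\in\mathcal C\setminus\{0\}$, choose an expression with $t$ minimal. Then $\mult_{S_i}E=t\mult_{S_i}U$ for some $i$. Otherwise we could move a small multiple of the effective divisor $\sum t_kG_k$ into $E$, and so decrease $t$. Since $t\to\infty$ as $\|G\|\to\infty$, this multiplicity is $\ge1$ when $G$ is large. Thus, for all integral $G\in\mathcal C$ outside a finite set $\mathcal F$, there is an $i$ with $G\in\mathcal C_i$ and $G-S_i\in\mathcal C$.

Consider the algebra $\bigoplus_GH^0(X,G)$, where $G$ runs over $\bigoplus\bZ S_j$. Let $R'$ be its subalgebra generated by the canonical sections $\sigma_i$ of the $S_i$, by the spaces $H^0(X,G)$ with $G\in\mathcal F$, and by homogeneous lifts of generators of the algebras $R_{S_i}(\mathcal C_i,\mathrm{id})$. By Proposition \ref{prop:res}, we can take $R'$ finitely generated. For $G\notin\mathcal F$ and $i$ as above,
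$$H^0(X,G)=R'_G+\sigma_iH^0(X,G-S_i).$$
By induction on the sum of the coefficients, $H^0(X,G)=R'_G$ for all integral $G\in\mathcal C$. Since $D(C)\subset\mathcal C$, the algebra $R(C,D)=\bigoplus_uR'_{D(u)}$ is finitely generated.
\end{proof}

\subsection{Some applications}\label{ssec:app}
We return to normal varieties.

\begin{proof}[Proof of Theorem \ref{theo:3}]
On a log resolution $\pi:Y\to X$, write $K_Y+\D_Y=\pi^*(K_X+\D)+E$, where $\D_Y$ and $E$ are effective without common component. Then $\pi^*D+E-(K_Y+\D_Y+\eta F)$ is ample for small $\eta>0$. So $\pi^*D+E'$ is adjoint for an effective exceptional $\bQ$-divisor $E'$ close to $E$. In divisible degrees it has the same sections as $D$, and Theorem \ref{theo:fg} applies.
\end{proof}

The next lemma is classical; see \cite[Proposition 1.2]{Rei80}.

\begin{lemm}\label{lemm:proj}
Let $D$ be a big $\bQ$-Cartier $\bQ$-divisor on a normal variety $X$, with $R(X,D)$ finitely generated. Then $mN(D)$ is the fixed part of $|mD|$ for all sufficiently divisible $m$. Moreover, $X\map X'=\Proj R(X,D)$ is a birational contraction that contracts every component of $N(D)$.
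\end{lemm}

\begin{proof}
Replacing $D$ by a multiple, we may assume that $D$ is Cartier and that $R(X,D)$ is generated in degree one. Take a resolution $p:Y\to X$ with $|p^*D|=|M|+Z$ and $|M|$ free. Then $|mp^*D|=|mM|+mZ$ for all $m\ge1$. So $N(D)=p_*Z$, which proves the first assertion.

The variety $X'$ is normal because $R(X,D)$ is integrally closed. As $D$ is big, $|M|$ defines a birational morphism $q:Y\to X'$, and $M\sim q^*H$ with $H$ ample. Let $\Gamma$ be a prime divisor on $Y$ which is $p$-exceptional or a component of $Z$. Then $H^0(Y,mM+\Gamma)=H^0(Y,mM)$ for all $m\ge1$. Since $q_*\mathcal O_Y(\Gamma)\otimes\mathcal O_{X'}(mH)$ is globally generated for large $m$, this forces $q_*\mathcal O_Y(\Gamma)=\mathcal O_{X'}$. Hence $q$ contracts $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:2}]
(1) Let $H$ be an ample Cartier divisor. Choose $\epsi>0$ so small that $N(K_X+\D+\epsi H)$ and $N(K_X+\D)$ have the same support. Choose a $\bQ$-Cartier $\bQ$-divisor $D$ such that $D-(K_X+\D)$ and $K_X+\D+\epsi H-D$ are both ample. Then $D$ is big, and $N(D)$ has this support too. By Theorem \ref{theo:3} and Lemma \ref{lemm:proj}, the map $\varphi:X\map\Proj R(X,D)$ is a birational contraction that contracts every component of $N(K_X+\D)$.

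Let $\Gamma$ be any other prime divisor. Put $D'=D-\delta H$, where $\delta>0$ is rational and so small that $D'-(K_X+\D)$ is ample. Then $\nu_\Gamma(D')=0$. By the same two results, for divisible $m$ some $G\in|mD'|$ does not contain $\Gamma$. As $|mD|\supset G+|m\delta H|$, the map $\varphi$ does not contract $\Gamma$.

(2) Write $K_X+\D\sim_{\bQ}A+G$ with $A$ ample and $G$ effective. For small rational $\eta>0$, the pair $(X,\D+\eta G)$ is klt and $(1+\eta)(K_X+\D)-(K_X+\D+\eta G)$ is ample. By Theorem \ref{theo:3} and Lemma \ref{lemm:proj}, the divisor $(1+\eta)N(K_X+\D)$ is rational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:1}]
In (2), replace $D$ by a member of $|D|_{\bQ}$, so that $D$ is effective in both cases. For small rational $\epsi>0$ the pair $(X,\epsi D)$ is klt. Since $K_X\equiv0$, we have $N(K_X+\epsi D)=\epsi N(D)$, and Theorem \ref{theo:2} applies.
\end{proof}

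\end{document}
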